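\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\theoremstyle{remark}
\newtheorem{rem}[thm]{REMARK}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Em}{{\mathcal E}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\Lambda}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\mph}{m_{\rm phys}}
\newcommand{\infspec}{\operatorname{inf\,spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Mass renormalization for an electron with spin]{Binding energy and non-perturbative mass renormalization for an electron with spin}
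\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an electron with spin in the field of a nucleus, coupled to the quantized radiation field by the Pauli-Fierz Hamiltonian. The ultraviolet cut-off function is assumed to decay like a power. For every value of the coupling constant $\al$ we show that the binding energy is at most $C\la(m/\la)^\nu$. Here $m$ is the bare mass, $\la$ is the cut-off, and $\nu>0$ does not depend on $\al$. It follows that for every $\al$ and every $\la$ there is a positive bare mass for which the binding energy takes its physical value.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The mass $m$ in the Hamiltonian of non-relativistic QED is not the mass that is measured. It has to be adjusted to the ultraviolet cut-off $\la$ so that some observable takes its physical value. Perturbation theory does this order by order in $\al$. It does not tell us whether the adjustment is possible when $\al$ is fixed and $\la$ is large.

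A natural observable is the binding energy $\Delta E$ of a hydrogen-like atom. Ground states were constructed by Bach, Fr\"ohlich, and Sigal \cite{BFS} and by Griesemer, Lieb, and Loss \cite{GLL}, who also showed that the photon field cannot lower $\Delta E$. Hainzl \cite{H} proved that it raises $\Delta E$ for small $\al$ and fixed $\la$. K\"onenberg and Matte \cite{KM} extended this to all $\al$ and $\la$. In the last section of \cite{H}, following Lieb and Loss \cite{LL2}, the bare mass is fixed by the condition
\begin{equation}\label{ren}
\Delta E(m,\la)=\tfrac12\,\mph (Z\al)^2,
\end{equation}
which is then evaluated to first order; see also \cite{HS}. The question is whether the increase of binding caused by the field can always be compensated by lowering $m$, while $m$ stays positive.

Lieb and Loss state in the introduction of \cite{LL2} that (\ref{ren}) is solvable for all $\la$ and $\mph$. Without spin this follows from their bound $\Delta E\le C\la^{6/7}m^{1/7}$. With spin their estimates do not give it. The bound in \cite[Theorem 3.1]{LL2} requires small $\al$, and it contains a multiple of $\la$ and a multiple of the self-energy. So it does not tend to zero with $m$, and for fixed $m$ it yields only $\Delta E\le C\la^{3/2}$. The recent non-perturbative work on large $\la$ also concerns spinless particles. Bach and Hach \cite{BH} found the asymptotics of the self-energy for product states and Futakuchi \cite{F1} for the full model. In \cite{F2} it is shown that the other common renormalization condition, which prescribes the effective mass, has no solution for large $\la$. All these papers use a sharp cut-off.

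The difficulty with spin is the following. A small bare mass forces the Dirac operator $\sigma\cdot(p+\sqrt\al A)$ to be small on states of low energy. But this operator has square integrable zero modes \cite{LY,FLL}. However small $m$ is, such a mode could hold the electron within a distance $1/\la$ of the nucleus. The binding energy would then be at least of order $\la$, and (\ref{ren}) would have no solution for large $\la$.

In the present paper we show that this does not happen. We treat the Pauli-Fierz Hamiltonian with spin at arbitrary coupling, for cut-off functions that decay like a power, such as those of Pauli-Villars type. Our main theorem states that
\[
\Delta E\le C\la\,(m/\la)^{\nu}
\]
with $\nu>0$ independent of $\al$. Hence (\ref{ren}) can be solved for every $\al$, $\la$ and $\mph$. The sharp cut-off used in \cite{H,LL2} is not covered; see Section \ref{comment}.

The proof combines two estimates with matching exponents. In Section \ref{s3} we construct a state of energy $\la(\la/m)^{1/3+\varepsilon}$. It is a zero mode much larger than $1/\la$, placed in a region where the vacuum fluctuations are squeezed. In Section \ref{s4} we show that no state of so low an energy can be concentrated near a nucleus. Section \ref{s5} draws the conclusions for the bare mass.

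Several of the tools have predecessors. The zero modes are those of Loss and Yau \cite{LY} and of Adam, Muratori, and Nash \cite{AMN}, and the perturbation theory of zero modes was studied by Elton \cite{E}. Squeezed trial states and commutators with the electric field appear in \cite{LL1}. Correctors, and the control of their fluctuations by sensitivity estimates, come from stochastic homogenization; see e.g.\ \cite{GO}. Varying the vector potential in the direction of the current is an idea of Erd\H{o}s and Hasler \cite{EH}.

\section{DEFINITIONS AND MAIN RESULTS}

We set $\hbar=c=1$. The Hilbert space is $L^2(\R^3;\C^2)\otimes\mathcal F$, where $\mathcal F$ is the photon Fock space. An electron of bare mass $m>0$ is described by
\[
T=\frac1{2m}\big[\sigma\cdot(p+\sqrt\al A(x))\big]^2+H_f .
\]
Here $p=-i\nabla$, $\sigma$ is the vector of Pauli matrices, and
\begin{gather*}
A(x)=\frac1{2\pi}\sum_{\lambda=1,2}\int\frac{\chi(|k|/\la)}{|k|^{1/2}}\,\varepsilon_\lambda(k)\big[a_\lambda(k)e^{ikx}+a^*_\lambda(k)e^{-ikx}\big]dk,\\
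H_f=\sum_{\lambda=1,2}\int|k|\,a_\lambda^*(k)a_\lambda(k)\,dk .
\end{gather*}
Throughout the paper $\chi$ is a measurable function such that, for some $s\ge3$ and $c_1,c_2>0$,
\begin{equation}\label{chi}
c_1(1+r)^{-s}\le\chi(r)\le c_2(1+r)^{-s}\qquad(r\ge0).
\end{equation}
Examples are $(1+r^2)^{-n}$ with $n\ge2$, and the step function plus an arbitrarily small multiple of $(1+r)^{-s}$. There is no infrared cut-off.

The form of $T$ is closed on the form domain of $p^2+H_f$, and $|x|^{-1}$ is infinitesimally form bounded with respect to it. The self-energy and the binding energy are
\[
\Sigma=\infspec T,\qquad \Delta E=\Sigma-\infspec\big(T-Z\al/|x|\big).
\]
Constants $C$ may depend on $\al$, $\chi$, $Z$ and on the exponents that we fix, but never on $m$ or $\la$. Our first theorem provides the energy scale.

\begin{thm}\label{t1}
Let $\al>0$ and $\varepsilon>0$. For $\la\ge2m$,
\[
\Sigma\le C\la\,(\la/m)^{1/3+\varepsilon}.
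\]
\end{thm}

The bound stated in \cite{LL1} for the sharp cut-off has $1/2$ in place of $1/3+\varepsilon$. We need the smaller exponent for the main result.

\begin{thm}\label{t2}
Let $\al>0$ and put $\gamma=1/(18s+117)$. For $\la\ge2m$ we have, in the sense of quadratic forms,
\begin{equation}\label{hardy}
\frac1{|x|}\le C\Big(\frac m\la\Big)^{\gamma}\Big[\la+\Big(\frac m\la\Big)^{1/3}T\Big].
\end{equation}
Moreover, for every $Z>0$ and $0<\nu<\gamma$,
\begin{equation}\label{main}
\Delta E\le C\la\,(m/\la)^{\nu}.
\end{equation}
\end{thm}

\begin{cor}\label{c3}
For all $\al,Z,\la,\mph>0$ equation (\ref{ren}) has a solution $m>0$. If $\la\ge2\mph$ and $0<\nu<\gamma$, every solution satisfies
\[
C^{-1}\,(\mph/\la)^{1/\nu-1}\le m/\mph\le1 .
\]
\end{cor}

\begin{rem}
Inequality (\ref{hardy}) is an effect of the quantization of the field. For a classical field with its magnetic energy, a single zero mode keeps the energy bounded as $m\to0$, and (\ref{hardy}) fails.
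\end{rem}

We now fix the representation used in the proofs. A dilation turns $T$ into $\la$ times the operator with cut-off $1$ and mass $m/\la$, and it turns $|x|^{-1}$ into $\la|x|^{-1}$. In Sections \ref{s3} and \ref{s4} we therefore take
\[
T=\kappa D_A^2+H_f,\qquad \kappa=\la/2m\ge1,\qquad D_W=\sigma\cdot(p+W),
\]
where $\sqrt\al$ is absorbed into $A$.

It is harmless to add a third, uncoupled polarization. Then $\mathcal F=L^2(\Pb)$, where $\Pb$ is the law of a white noise $\xi$ over $\h=L^2(\R^3;\R^3)$. Let $\omega=|p|$, let $P$ be the projection onto divergence free fields, and write $\chi$ for the multiplier $\sqrt{2\pi\al}\,\chi(|p|)$. Then
\[
A=vP\xi,\qquad v=\chi\omega^{-1/2},
\]
is a stationary Gaussian field with $C^1$ paths.

A state $\Psi$ is a random spinor $\psi\in L^2(\R^3;\C^2)$, and $\|\Psi\|^2=\E\|\psi\|^2$. We denote the gradient with respect to $\xi$ by $\partial$ and its adjoint by $\partial^*$. Thus $\partial_f$ is the annihilation operator, $\xi(f)=\partial_f+\partial_f^*$, and
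\[
(\Psi,H_f\Psi)=\E\|\omega^{1/2}\partial\psi\|^2 .
\]
The commutation relations give $\|\xi(f)\Psi\|^2\le4\|\partial_f\Psi\|^2+2\|f\|^2\|\Psi\|^2$. Summing over a basis we get, for a Hilbert-Schmidt operator $S$,
\begin{equation}\label{field}
\E\big[\|S\xi\|^2\|\psi\|^2\big]\le4\|S\omega^{-1/2}\|^2(\Psi,H_f\Psi)+2\|S\|_{\rm HS}^2\|\Psi\|^2 .
\end{equation}
We shall also use the identity
\begin{equation}\label{div}
\dv(\phi^*\sigma\psi)=i\big(\phi^*D_W\psi-(D_W\phi)^*\psi\big).
\end{equation}
The ball of radius $r$ around the origin is $\B_r$, its indicator function is $\one_r$, and $\langle y\rangle=(1+y^2)^{1/2}$.

\section{PROOF OF THEOREM \ref{t1}}\label{s3}

The trial state will have the size $R=\kappa^{1/9}$. The first three subsections concern classical fields in the variable $y=x/R$. They involve a large parameter $\rho$, which will be a small power of $R$.

\subsection{A corrector for weak random fields}

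For a locally bounded real field $W$ the operator $D_W$ is essentially self-adjoint on $C_c^\infty$. Put $G_W=(D_W-i)^{-1}$. Since $e^\varphi D_We^{-\varphi}=D_W+i\sigma\cdot\nabla\varphi$, we have the Combes-Thomas bound
\begin{equation}\label{ct}
\|e^{\varphi}G_We^{-\varphi}\|\le2\qquad\text{if }|\nabla\varphi|\le\tfrac12 .
\end{equation}
Hence $G_W$ can be applied to the constant unit matrix. We call $U=-iG_W1$ the \emph{corrector} of $W$. It solves
\begin{equation}\label{corr}
D_WU=i(U-1).
\end{equation}
Any local solution of (\ref{corr}) lies in $W^{1,q}_{\rm loc}$ for all $q<\infty$, and the product rule gives
\begin{equation}\label{fact}
(D_W-i)(Uf)=(D_0-i)f+\sum_{l}\sigma_l(U-1)p_lf .
\end{equation}
So $D_W$ can be compared with $D_0$ wherever $U$ is close to $1$, even if $W$ is large.

\begin{lem}\label{l1}
Fix $3<q<\infty$ and $n_0>0$. Let $W$ be a centered stationary Gaussian field with continuous paths which has the same law as $-W(-\,\cdot)$. Assume that $\E\sup_{\B_1}|W|\le\rho^{n_0}$, and that $\|h\|_q\le\rho^{-4}$ for all $h$ in the unit ball $\mathcal O$ of its Cameron-Martin space. If $\rho\ge\rho_0(q,n_0)$, then with probability at least $0.9$ we have $|U-1|\le\rho^{-2}$ on $\B_{4\rho^2}$.
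\end{lem}

\begin{proof}
Let $U_\tau$ be the corrector of $\tau W$, $0\le\tau\le1$. We argue by continuity in $\tau$. All bounds are uniform in $\tau$, and $O(\rho^{-\infty})$ means smaller than every power of $1/\rho$.

\emph{Step 1: rough bounds.} Put $\Gamma=1+\sup_ye^{-|y|/4}|W(y)|$. By stationarity and Fernique's theorem, $\E\Gamma^r\le C_r\rho^{rn_0}$ for all $r$. By (\ref{ct}), $U_\tau$ has $L^2$ norm at most $C$ on every unit ball. Moreover,
\[
(D_{\tau W}-i)(U_\tau-U_{\tau'})=(\tau'-\tau)\,\sigma\cdot W\,U_{\tau'} ,
\]
so $\|U_\tau-U_{\tau'}\|_{L^2(\B_2)}\le C\Gamma|\tau-\tau'|$. We apply the interior elliptic estimate for $D_0$ twice, using $H^1\subset L^6$ and $W^{1,6}\subset C^{1/2}$. This shows that $(\tau,y)\mapsto U_\tau(y)$ has $C^{1/2}$ norm at most $C\Gamma^3$ on $[0,1]\times\B_1$.

By a union bound there are $n_1=n_1(n_0)$ and an event $\mathcal A$ of probability $1-O(\rho^{-\infty})$ on which this norm is at most $\rho^{n_1}$ on $[0,1]\times\B_{4\rho^2}$.

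\emph{Step 2: concentration.} Let $c_0\le1/4$ be a small constant depending on $q$. Fix $\tau$, write $U=U_\tau$, and suppose that
\begin{equation}\label{ind}
\text{the event }\mathcal S=\{|U-1|\le c_0\text{ on }\B_\rho\}\text{ has probability at least }0.8 .
\end{equation}
Let $W\in\mathcal S$ and $W'=W+h\in\mathcal A$ with $h\in\rho^{1/2}\mathcal O$. On $\B_\rho$ we write the corrector of $\tau W'$ as $U'=U(1+Y)$. Then $|Y|\le C\rho^{n_1}$, and (\ref{fact}) gives
\[
(D_0-i)Y+\sum_l\sigma_l(U-1)p_lY=-\tau\,\sigma\cdot h\,U(1+Y).
\]
We multiply by $w=(e^{-c_0|y|}-e^{-c_0\rho})_+$, which satisfies $|\nabla w|\le c_0(w+e^{-c_0\rho}\one_\rho)$. By Mikhlin's theorem $\|f\|_{W^{1,q}}\le C_q\|(D_0-i)f\|_q$, and $W^{1,q}\subset L^\infty$. Hence
\[
\|wY\|_{W^{1,q}}\le C_q'\Big[(c_0+\|h\|_q)\|wY\|_{W^{1,q}}+\|h\|_q+e^{-c_0\rho}\|Y\|_{L^q(\B_\rho)}\Big].
\]
We choose $c_0\le1/(4C_q')$. Since $\|h\|_q\le\rho^{-7/2}$, we obtain
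\begin{equation}\label{sens}
|U'(0)-U(0)|\le C\rho^{-7/2}.
\end{equation}

Borell's inequality \cite[Section 4.3]{Bo} implies that $\Pb(\mathcal S'+r\mathcal O)\ge1-Ce^{-r^2/4}$ whenever $\Pb(\mathcal S')\ge1/4$. Consider the real or imaginary part of an entry of $U(0)$. We apply the inequality, with $r=\rho^{1/2}$, to the two parts of $\mathcal S$ on which this variable is at least, respectively at most, its median. By (\ref{sens}) the variable is within $C\rho^{-7/2}$ of its median with probability $1-O(\rho^{-\infty})$. With $\bar U=\E U(0)$, the moment bounds of Step 1 now give
\begin{equation}\label{conc}
\E|U(0)-\bar U|^2\le C\rho^{-7},\qquad \Pb\big(|U(0)-\bar U|>C\rho^{-7/2}\big)=O(\rho^{-\infty}).
\end{equation}
In view of (\ref{ind}) it follows that $|\bar U-1|\le1/2$.

\emph{Step 3: the mean.} Write $D=D_{\tau W}$ and let $U^-=i(D+i)^{-1}1$, so that $DU^-=-i(U^--1)$. The substitution $W\mapsto-W(-\,\cdot)$ turns $U$ into $U^-(-\,\cdot)$. Therefore $\E U^-=\bar U$.

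By stationarity the expectation of (\ref{div}) vanishes if $\phi$ and $\psi$ are $U$ or $U^-$. The choice $\phi=U^-$, $\psi=U$ gives $(\E U^-)^*=\bar U$, so $\bar U$ is hermitian. The choice $\phi=\psi=U$ then gives $\E\,U^*U=\bar U$, that is,
\[
\bar U(1-\bar U)=\E\,(U-\bar U)^*(U-\bar U).
\]
Since $|\bar U-1|\le1/2$, we conclude from (\ref{conc}) that $|\bar U-1|\le C\rho^{-7}$.

\emph{Step 4.} By stationarity, (\ref{conc}) holds at every point. We take a union bound over a net of mesh $\rho^{-2n_1-8}$ in $\B_{4\rho^2}$ and use Step 1. With probability $1-O(\rho^{-\infty})$ we get
\[
|U_{\tau'}-1|\le C\rho^{-7/2}\le\rho^{-2}\quad\text{on }\B_{4\rho^2}\qquad\text{for }|\tau'-\tau|\le\rho^{-2n_1-8}.
\]
For large $\rho$, therefore, (\ref{ind}) at $\tau$ implies the assertion of the lemma at these $\tau'$, and in particular (\ref{ind}) at $\tau'$. As $U_0=1$, we reach $\tau=1$ in finitely many steps.
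\end{proof}

\subsection{A rapidly decaying zero mode}

Fix an integer $N\ge2$ and let $L^2_N$ be the space of spinors with norm $\|\langle y\rangle^Nf\|_2$. Following \cite{LY,AMN} we put
\[
\varphi_0=(1+i\sigma\cdot y)\binom10,\quad
\psi_0=\frac{(y_1+iy_2)^N}{(1+y^2)^{N+3/2}}\,\varphi_0,\quad
a_0=-\frac{2N+3}{1+y^2}\,\frac{\varphi_0^*\sigma\varphi_0}{|\varphi_0|^2}.
\]
We have $D_0\varphi_0=3\binom10$ and $[D_0,y_1+iy_2]\varphi_0=2(y_1+iy_2)\binom10$. This gives $D_0\psi_0=(2N+3)(1+y^2)^{-1}\psi_0$, and hence $D_{a_0}\psi_0=0$. Note that $\psi_0\in L^2_N$, and that $a_0$ and all its derivatives are $O(\langle y\rangle^{-2})$.

The next lemma says that finitely many parameters suffice to preserve this zero mode together with its decay.

\begin{lem}\label{l2}
There are $b_1,\dots,b_d\in C_c^\infty(\R^3;\R^3)$ with the following property. Put $b_t=\sum t_lb_l$ and $V_{t,\mu}=\sigma\cdot b_t+i\mu\langle y\rangle^{-2}$. There is a bounded real-linear map $f\mapsto(\phi,t,\mu)$ from $L^2_{N+1}$ to $L^2_N\times\R^d\times\R$ such that
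\[
D_{a_0}\phi+V_{t,\mu}\psi_0=f .
\]
\end{lem}

\begin{proof}
Let $\mathcal X=\{\phi\in L^2_N:D_0\phi\in L^2_{N+1}\}$ with the graph norm. Let $\mathcal Y$ be the closure in $L^2_{N+1}$ of the $f$ with $\hat f\in C_c^\infty(\R^3\setminus0)$. The annihilator of $\mathcal Y$ consists of the polynomials in $L^2_{-N-1}$, so $\mathcal Y$ has finite codimension.

In three dimensions the Hardy inequalities $\||k|^{-l}g\|_2\le C_l\|\nabla^lg\|_2$ hold on $C_c^\infty(\R^3\setminus0)$ for all integers $l\ge 0$. With the Leibniz rule they give $\||k|^{-2}\sigma\cdot k\hat f\|_{H^N}\le C\|\hat f\|_{H^{N+1}}$. Thus $D_0^{-1}:\mathcal Y\to\mathcal X$ is bounded. By Rellich's theorem $\sigma\cdot a_0:\mathcal X\to L^2_{N+1}$ is compact. So $D_{a_0}D_0^{-1}$ is a compact perturbation of the inclusion of $\mathcal Y$, and $D_{a_0}\mathcal X$ is closed and of finite codimension in $L^2_{N+1}$.

It remains to show that $D_{a_0}\mathcal X$, the spinors $\sigma\cdot b\,\psi_0$ with $b\in C_c^\infty$, and $i\langle y\rangle^{-2}\psi_0$ span a dense real subspace. Then finitely many $b$ suffice, and a surjection between real Hilbert spaces has a bounded right inverse.

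Let $\phi\in L^2_{-N-1}$ annihilate all these vectors in the pairing $\re\int\phi^*f$. Then $D_{a_0}\phi=0$, so $\phi$ is smooth, and $\re\,\phi^*\sigma\psi_0=0$ everywhere. Off the $y_3$-axis the vectors $\sigma_1\psi_0,\sigma_2\psi_0,\sigma_3\psi_0,i\psi_0$ form a real orthogonal basis of $\C^2$. Hence $\phi=iu\psi_0$ there, with $u$ real. Now $0=D_{a_0}\phi=(\sigma\cdot\nabla u)\psi_0$ shows that $u$ is constant. The last condition gives $u=0$.
\end{proof}

\subsection{Stability of the zero mode}

Let $\B$ be the closure of $\B_{4\rho^2}$. Fields in $C(\B;\R^3)$ are extended by zero. Let $\G$ be the set of those $W\in C(\B;\R^3)$ for which (\ref{corr}) has a solution in the interior of $\B$ with $|U-1|\le\rho^{-2}$. We write $\dist(W,\G)$ for the distance in $L^3(\B)$.

\begin{lem}\label{l3}
Let $\rho$ be large. On the open subset $\{\dist(W,\G)<3\rho^{-2}\}$ of $C(\B;\R^3)$ there are $C^1$ maps $W\mapsto t_W\in\R^d$ and $W\mapsto\psi_W\in L^2$ such that $\psi_W$ lies in $H^1$, is supported in $\B$, and
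\begin{equation}\label{quasi}
|t_W|\le C,\qquad C^{-1}\le\|\psi_W\|\le C,\qquad\|D_{W+a_0+b_{t_W}}\psi_W\|\le C\rho^{-N}.
\end{equation}
The derivatives in a direction $h$ satisfy
\begin{equation}\label{der}
|t_W'[h]|\le C\rho\big(\|h\|_2+\rho^{-N}\|h\|_\infty\big),\qquad\|\psi_W'[h]\|\le C\rho\,\|hg_W\|_2,
\end{equation}
where $g_W\ge0$ does not depend on $h$ and $\|g_W\|_2\le C$.
\end{lem}

\begin{proof}
\emph{Step 1: the resolvent.} Write $W=W_0+h_0$ with $W_0\in\G$ and $\|h_0\|_3<3\rho^{-2}$, and let $U$ belong to $W_0$. For $f\in H^1$ supported in the interior of $\B$, (\ref{fact}) gives
\begin{equation}\label{err}
(D_W-i)Uf=(D_0-i)f+\sum_l\sigma_l(U-1)p_lf+\sigma\cdot h_0Uf .
\end{equation}
The last two terms have norm at most $C\rho^{-2}\|f\|_{H^1}$, and $\|f\|_{H^1}=\|(D_0-i)f\|$. So for $u\in H^1$ supported in the interior of $\B$,
\begin{equation}\label{sob}
\|u\|_6+\|U^{-1}u\|_{H^1}\le C\|(D_W-i)u\| .
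\end{equation}

Let $\zeta$ be smooth with $\one_{2\rho^2}\le\zeta\le\one_{3\rho^2}$ and $|\nabla\zeta|\le C\rho^{-2}$. The weight $w=(4N^2+y^2)^{N/2}$ is comparable to $\langle y\rangle^N$, and $|\nabla\log w|\le1/4$. By (\ref{ct}) the operator $\tilde G=wG_Ww^{-1}$ is bounded. So are $(D_W-i)\zeta\tilde G$ and $(D_W-i)\zeta\tilde G^*$. By (\ref{sob}) and interpolation,
\begin{equation}\label{24}
\|\zeta\tilde G\|_{L^2\to L^4}+\|\zeta\tilde G^*\|_{L^2\to L^4}\le C .
\end{equation}

Next let $g\in L^2_N$ and $f=U^{-1}\zeta G_Wg$. By (\ref{sob}), $\|wf\|_{H^1}\le C\|wg\|$. Hence the last two terms in (\ref{err}) have $L^2_N$ norm at most $C\rho^{-2}\|wg\|$. The same holds for $[D_W,\zeta]G_Wg$ and for $(U-1)f$. Applying $G_0$ to (\ref{err}) we find that $\zeta G_W-G_0\zeta$ has norm at most $C\rho^{-2}$ on $L^2_N$. Consequently
\begin{equation}\label{K}
\K_W=\one_\rho(G_W-G_0)\one_\rho\quad\text{satisfies}\quad\|\K_W\|_{L^2_N\to L^2_{N+1}}\le C/\rho .
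\end{equation}

The map $W\mapsto\K_W$ is smooth, with $\K_W'[h]=-\one_\rho G_W(\sigma\cdot h)G_W\one_\rho$. We split $h=\zeta^2h+(1-\zeta^2)h$. For the first part we use (\ref{24}) and H\"older's inequality. For the second we use $\|(1-\one_{2\rho^2})\tilde G\one_\rho\|\le2e^{-\rho^2/4}$, which follows from (\ref{ct}). This gives the first of the two bounds
\begin{equation}\label{Kp}
\begin{split}
\|\K_W'[h]g\|_{L^2_{N+1}}&\le C\rho\big(\|h\|_2+\rho^{-N}\|h\|_\infty\big)\|g\|_{L^2_N},\\
\|\K_W'[h]g\|_{L^2_{N+1}}&\le C\rho\,\big\||h|\,wG_W\one_\rho g\big\|_2 .
\end{split}
\end{equation}
The second holds because $G_W$ is bounded on $L^2_N$.

\emph{Step 2: a fixed point.} For $z=(\phi,t,\mu)\in L^2_N\times\R^d\times\R$ put
\[
f_z=-(\sigma\cdot a_0+V_{t,\mu}+i)(\psi_0+\phi)\in L^2_N .
\]
We want to solve
\begin{equation}\label{fp}
\psi_0+\phi=(G_0+\K_W)f_z .
\end{equation}
Since $\psi_0=G_0f_0$, this is the equation $\mathcal Lz=\K_Wf_z-G_0V_{t,\mu}\phi$, where
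\[
\mathcal Lz=\phi+G_0\big[(\sigma\cdot a_0+i)\phi+V_{t,\mu}\psi_0\big].
\]
Given $g\in L^2_{N+1}$, we solve $D_{a_0}\phi_1+V_{t,\mu}\psi_0=-(\sigma\cdot a_0+i)g$ by Lemma \ref{l2} and put $\mathcal Rg=(g+\phi_1,t,\mu)$. Then $\mathcal R$ is bounded and $\mathcal L\mathcal Rg=g$.

The quadratic map $z\mapsto G_0V_{t,\mu}\phi$ is bounded with values in $L^2_{N+1}$. So by (\ref{K}) the map
\[
z\mapsto\mathcal R(\K_Wf_z-G_0V_{t,\mu}\phi)
\]
is a contraction of a fixed small ball when $\rho$ is large. Its fixed point $z=(\phi,t_W,\mu)$ solves (\ref{fp}) and is $C^1$ in $W$. Moreover
\begin{equation}\label{zp}
\|z\|\le C/\rho,\qquad\|z'[h]\|\le C\|\K_W'[h]f_z\|_{L^2_{N+1}} .
\end{equation}

\emph{Step 3.} Put $\psi_W=\zeta G_Wf_z$. The vectors $f_z$, $G_Wf_z$ and $G_0f_z$ are bounded in $L^2_N$, so their $L^2$ norms outside $\B_\rho$ are $O(\rho^{-N})$. Hence (\ref{fp}) gives $\psi_W=\psi_0+\phi+O(\rho^{-N})$ in $L^2$. In particular $\psi_W$ is close to $\psi_0$. Furthermore,
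\[
D_W\psi_W=f_z+i\psi_W+O(\rho^{-N})=-(\sigma\cdot a_0+V_{t_W,\mu})\psi_W+O(\rho^{-N}).
\]
Taking the imaginary part of the inner product with $\psi_W$ we get $|\mu|\le C\rho^{-N}$. This proves (\ref{quasi}). The bounds (\ref{der}) follow from (\ref{Kp}) and (\ref{zp}), with $g_W=|G_Wf_z|+w|G_W\one_\rho f_z|$.
\end{proof}

\subsection{Squeezing the vacuum}

We return to the quantized field. For bounded $\kappa$ the theorem follows by using the photon vacuum, so let $\kappa$ be large. Fix $0<\beta<1$ and put
\[
R=\kappa^{1/9},\qquad\rho=R^\beta,\qquad\theta=\rho^{-6},\qquad L=R\rho^5 .
\]
Choose $N\ge2/\beta$, and define $q$ by $1-3/q=\beta$.

Let $g=g_1(\theta\omega)$, where $g_1$ is smooth, $0\le g_1\le1$, $g_1=1$ on $[0,1]$, and $g_1=0$ beyond $2$. On $\h$ we define
\[
X=(1-\theta)\,v^{-1}gP\one_L,\qquad Y=\one_LPgv,\qquad S=1-XY .
\]
By (\ref{chi}), $\|X\|\le C\theta^{-s-1/2}$ and $\|Y\|_{\rm HS}^2\le CL^3$. Since $\|YX\|\le1-\theta$, the inverse $S^{-1}=1+X(1-YX)^{-1}Y$ exists, and
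\[
\|S^{\pm1}-1\|_{\rm HS}^2\le C\theta^{-2s-3}L^3 .
\]
By the Feldman-H\'ajek theorem \cite[Section 6.4]{Bo} the law of $S\xi$ has the form $\Omega^2\,d\Pb$ with $\Omega>0$. Here $\partial\Omega=-\frac12((SS^*)^{-1}-1)\xi\,\Omega$. As $S$ acts trivially on frequencies above $2/\theta$,
\begin{equation}\label{cost}
(\Omega,H_f\Omega)=\tfrac14\|\omega^{1/2}((S^*)^{-1}-S)\|_{\rm HS}^2\le C\theta^{-2s-4}L^3=CR^3\rho^{12s+39}.
\end{equation}

Let $W$ be the restriction of $y\mapsto RA(Ry)$ to $\B$. We claim that
\begin{equation}\label{good}
\E\big[\Omega^2;\ \dist(W,\G)\le\rho^{-2}\big]\ge0.8 .
\end{equation}
Under $\Omega^2d\Pb$ the field $A$ has the law of $vPS\xi=A_1+A_2$, where
\[
A_1=\big(1-(1-\theta)g^2\big)A,\qquad A_2=(1-\theta)\,gP(1-\one_L)gA .
\]

The field $A_1$ is stationary and has an even covariance. It equals $v_1P\xi$, where $|v_1(k)|\le C\theta|k|^{-1/2}\langle k\rangle^{-2}$ because $s\ge3$. By the embedding $\dot H^{1/2}\subset L^3$ and Schwarz' inequality, $v_1P$ maps $\h$ to $L^3\cap L^\infty$ with norm at most $C\theta$. So the Cameron-Martin unit ball of $RA_1(R\,\cdot)$ is bounded in $L^q$ by $C\theta R^{1-3/q}=C\rho^{-5}$. Also $\E\sup_{\B_1}|A_1|\le C$ by Sobolev's inequality, whence $\E\sup_{\B_R}R|A_1|\le CR^4$. Lemma \ref{l1} applies with $n_0=5/\beta$. It shows that $RA_1(R\,\cdot)\in\G$ with probability at least $0.9$.

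The kernel of $gP$ is bounded by $C|x|^{-3}$, uniformly in $\theta$. Using $L^{3/2}\subset\dot H^{-1/2}$ we find for $|x|\le L/2$ that
\[
\E|A_2(x)|^2\le C\Big(\int_{|x'|>L/2}|x'|^{-9/2}dx'\Big)^{4/3}\le CL^{-2}.
\]
Hence $\E\|RA_2(R\,\cdot)\|^3_{L^3(\B)}\le C(\rho^2R/L)^3=C\rho^{-9}$. Markov's inequality now gives (\ref{good}).

\subsection{The trial state}

Let $\Phi(W)=\min\{1,(2-\rho^2\dist(W,\G))_+\}$, and fix a real $\Xi\in C_c^\infty(\R^d)$ with $\int\Xi^2=1$. For $t\in\R^d$ we define a state and a classical field by
\begin{gather*}
\Psi_t=\Omega\;\Phi(W)\;R^d\,\Xi\big(R^2(t-t_W)\big)\;R^{-3/2}\psi_W(x/R),\\
a^t(x)=R^{-1}(a_0+b_t)(x/R).
\end{gather*}
The factor multiplying $\Omega$ is a bounded Lipschitz function of $W\in C(\B;\R^3)$ with values in $L^2$, so the chain rule for $\partial$ applies. By (\ref{good}) and (\ref{quasi}), and since $\rho^{-N}\le R^{-2}$,
\begin{equation}\label{kin}
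\int\|\Psi_t\|^2dt\ge C^{-1},\qquad\kappa\int\|D_{A+a^t}\Psi_t\|^2dt\le C\kappa R^{-6}=CR^3 .
\end{equation}

To estimate $H_f$, note that a shift of $\xi$ by $\omega^{1/2}e$ shifts $W$ by $h_e=R\,(\chi Pe)(R\,\cdot)$. For $\|e\|=1$, and for an orthonormal basis $(e_n)$ of $\h$,
\[
\|h_e\|_2\le CR^{-1/2},\quad\|h_e\|_3\le C,\quad\|h_e\|_\infty\le CR,\quad\sum_n|h_{e_n}(y)|^2\le CR^2 .
\]
Together with (\ref{der}) this gives
\[
\|\omega^{1/2}\partial\Phi\|^2\le C\rho^4,\qquad\|\omega^{1/2}\partial t_W\|^2\le C\rho^2/R,\qquad\|\omega^{1/2}\partial\psi_W\|^2\le C\rho^2R^2 .
\]
Differentiating $\Xi$ contributes a factor $R^4$ to the second of these terms. With (\ref{cost}) we arrive at
\begin{equation}\label{hf}
\int(\Psi_t,H_f\Psi_t)\,dt\le C\big(R^3\rho^{12s+39}+\rho^4+\rho^2R^3+\rho^2R^2\big).
\end{equation}
By (\ref{kin}) and (\ref{hf}) there is a $t$ with $|t|\le C$ such that $\Psi_t\neq0$ lies in the form domain and
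\[
\kappa\|D_{A+a^t}\Psi_t\|^2+2(\Psi_t,H_f\Psi_t)\le CR^3\rho^{12s+39}\|\Psi_t\|^2 .
\]

Finally we remove $a^t$. Its gradient part is removed by a gauge transformation, which commutes with $H_f$. The part $Pa^t$ is removed by the Weyl operator that shifts $\xi$ by $f=v^{-1}Pa^t$. This replaces $\partial$ by $\partial+f/2$, and hence $H_f$ by at most $2H_f+\frac12\|\omega^{1/2}f\|^2$. As $a_0+b_t$ is bounded in every Sobolev space $H^r$,
\[
\|\omega^{1/2}f\|^2\le\|\chi^{-1}\omega a^t\|^2\le C/R .
\]
Therefore $\Sigma\le C\kappa^{1/3+\beta(12s+39)/9}$. Since $\beta$ is arbitrary, the theorem is proved. \qed

\section{PROOF OF THEOREM \ref{t2}}\label{s4}

It suffices to prove (\ref{hardy}) on a form core. So let $\Psi$ be normalized and a finite sum of products of a spinor in $C_c^\infty$ with a polynomial in variables $\xi(f)$, where the $f$ are Schwartz functions. Write $D=D_A$ and put
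\[
\Em=1+\kappa^{-1/3}(\Psi,T\Psi),\qquad M=\kappa^{1/3}\Em,\qquad\delta=(M/\kappa)^{1/2}.
\]
Then
\begin{equation}\label{apr}
\|D\Psi\|\le\delta,\quad1+(\Psi,H_f\Psi)\le M,\quad\delta^2\le\delta M=\Em^{3/2},\quad\delta\sqrt M=\kappa^{-1/6}\Em .
\end{equation}
We have to show that $(\Psi,|x|^{-1}\Psi)\le C\kappa^{-\gamma}\Em$.

We work with the random current $j=\psi^*\sigma\psi$. For a two-component spinor $|j|=|\psi|^2$. We show that $j$ is small at low frequencies, because $\delta\sqrt M$ is small. We then show that it cannot oscillate rapidly, because $\delta M$ is controlled by $\Em$.

\subsection{The current at low frequencies}

\begin{lem}\label{l4}
Let $e$ be an $\h$-valued random variable with $\|e\|\le b$ such that $\omega^{1/2}e$ is in the domain of $\partial^*$. Then
\[
\Big|\E\int j\cdot\chi e\,dx\Big|\le C\delta\Big(b\sqrt M+\big\|\big(\partial^*(\omega^{1/2}e)\big)\Psi\big\|\Big).
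\]
\end{lem}

\begin{proof}
The random variable $\lambda=(\psi,D\psi)$ is a polynomial in $\xi$. With $f=\omega^{1/2}e$ we have
\[
\langle\partial\lambda,f\rangle=\int j\cdot\chi Pe\,dx+2\re\big(D\psi,\langle f,\partial\rangle\psi\big).
\]
The expectation of the left side is $\E[\lambda\,\partial^*f]$, which is at most $\delta\|(\partial^*f)\Psi\|$ in modulus. The expectation of the last term is at most $2\delta b\sqrt M$ in modulus.

For the longitudinal part we write $\chi(1-P)e=\nabla u$. Then $\|u\|_\infty\le Cb$, because $\chi(k)/|k|\in L^2$. By (\ref{div}), $|\int j\cdot\nabla u|\le Cb\|\psi\|\|D\psi\|$.
\end{proof}

\begin{lem}\label{l5}
Let $X\in\h$ have Fourier support in $|k|\le K'$, where $1\le K'\le3M$. Then $J=\int j\cdot X\,dx$ satisfies
\[
(\E|J|)^2\le C\delta\sqrt M\,(K')^{s}\|X\|_2\|X\|_\infty .
\]
\end{lem}

\begin{proof}
Put $g=J/(1+\|\psi\|^2)$, $h=\chi^{-1}X$ and $f=\omega^{1/2}h$. By (\ref{chi}), $\|h\|\le C(K')^s\|X\|_2$. Moreover,
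\[
|g|\le\|X\|_\infty,\qquad|\partial_fg|\,\|\psi\|\le4\|X\|_\infty\|\partial_f\psi\| .
\]
We have $\|\partial_f\Psi\|\le\|h\|\sqrt M$ and, by (\ref{field}), $\|\xi(f)\Psi\|\le C\|h\|\sqrt M$. Since $\partial^*(gf)=g\,\xi(f)-\partial_fg$, Lemma \ref{l4} with $e=gh$ yields
\[
\E\frac{J^2}{1+\|\psi\|^2}\le C\delta\sqrt M\,\|X\|_\infty\|h\| .
\]
The claim follows from Schwarz' inequality.
\end{proof}

\subsection{The local kinetic energy}

Let $\ell=\kappa^\gamma$ and $\eta(x)=\eta_1(x/\ell)$. Here $\eta_1$ is a real Schwartz function with $\eta_1\ge1$ on $\B_1$ whose Fourier transform is supported in the unit ball. Define the random variable
\[
u=\|(p+A)\eta\psi\| .
\]
The vector potential cancels in the derivative of the current, so
\begin{equation}\label{grad}
|\nabla(\eta^2j)|\le C|\eta\psi|\,|(p+A)\eta\psi| .
\end{equation}

\begin{lem}\label{l6}
$\E\big[u^{4/3}\|\psi\|^{2/3}\big]\le C\Em$.
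\end{lem}

\begin{proof}
We split $A=A_<+A_>$ at the frequency $K_0=M^{1/5}$ and put $B_<=\curl A_<$. From $D^2=(p+A)^2+\sigma\cdot\curl A$ we get
\[
u^2=\|D\eta\psi\|^2-\int\eta^2j\cdot B_<-\int\curl(\eta^2j)\cdot A_> .
\]
By (\ref{grad}) the last integral is at most $Cu\|A_>\psi\|$ in modulus. Hence
\begin{equation}\label{u2}
u^2\le C\big(\|D\psi\|^2+\|\psi\|^2+\|A_>\psi\|^2\big)-2\int\eta^2j\cdot B_< .
\end{equation}
Applying (\ref{field}) at each $x$ gives $\E\|A_>\psi\|^2\le C(K_0^{1-2s}M+1)\le C$.

To treat the last term of (\ref{u2}) we use Lemma \ref{l4} with a variation of $A$ in the direction of the magnetic field. Let $Q=\chi^{-1}\eta\chi$. Its kernel in Fourier space vanishes for $|k-k'|>1$, so by (\ref{chi}) it is bounded by $C|\hat\eta(k-k')|$. In particular $\|Q\|\le C$. Let $\Pi_r$ be the projection onto the frequencies $|k|\le r$, and put
\[
S_1=Q\,\Pi_{K_0}\curl\omega^{-1/2},\qquad S_2=Q^*\Pi_{K_0+2}\,\omega^{1/2}.
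\]
Since $\ell^3\le\kappa^{1/15}\le M^{1/5}$, we have for $l=1,2$
\[
\|S_l\omega^{-1/2}\|\le C,\qquad\|S_l\|^2\le CK_0,\qquad\|S_l\|_{\rm HS}^2\le C\ell^3K_0^4\le CM .
\]
So (\ref{field}) gives
\begin{equation}\label{Sl}
\E\big[\|S_l\xi\|^2\|\psi\|^2\big]\le CM .
\end{equation}

We choose
\[
e=F\,QS_1\xi,\qquad F=(M+\|S_1\xi\|^2)^{-1/2}.
\]
Then $\|e\|\le C$, $\chi e=F\eta^2B_<$ and $\omega^{1/2}e=FS_2^*S_1\xi$. Moreover,
\[
\partial^*(\omega^{1/2}e)=F\big(\langle S_2\xi,S_1\xi\rangle-\operatorname{tr}S_2^*S_1\big)+F^3\langle S_1^*S_1\xi,S_2^*S_1\xi\rangle .
\]
The modulus of this expression is at most $\|S_2\xi\|+C\sqrt M$. By Lemma \ref{l4} and (\ref{Sl}),
\[
\Big|\E\Big[F\int\eta^2j\cdot B_<\Big]\Big|\le C\delta\sqrt M .
\]
We multiply (\ref{u2}) by $F\le M^{-1/2}$ and use (\ref{apr}). This gives
\[
\E[Fu^2]\le CM^{-1/2}(1+\delta^2+\delta M)\le CM^{-1/2}\Em^{3/2}.
\]
By (\ref{Sl}), $\E[F^{-2}\|\psi\|^2]\le CM$. Now write
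\[
u^{4/3}\|\psi\|^{2/3}=(Fu^2)^{2/3}(F^{-2}\|\psi\|^2)^{1/3}
\]
and apply H\"older's inequality.
\end{proof}

\subsection{The Coulomb energy}

Let $K=\kappa^{3\gamma}\le M$ and $\varphi_K(x)=K^3\varphi(Kx)$. Here $\varphi$ is a real Schwartz function with integral $1$ and Fourier support in the unit ball. With $\tilde\jmath=\eta^2j$ we have
\begin{equation}\label{split}
(\Psi,|x|^{-1}\Psi)\le\frac1\ell+\E\int_{\B_\ell}\frac{|\varphi_K*\tilde\jmath|}{|x|}\,dx+\E\int\frac{|\tilde\jmath-\varphi_K*\tilde\jmath|}{|x|}\,dx .
\end{equation}

The components of $(\varphi_K*\tilde\jmath)(x)$ are of the form considered in Lemma \ref{l5}, with $K'=K+2$, $\|X\|_2\le CK^{3/2}$ and $\|X\|_\infty\le CK^3$. So the second term in (\ref{split}) is at most
\[
C\ell^2K^{s/2+9/4}\kappa^{-1/12}\Em^{1/2}=C\kappa^{-\gamma}\Em^{1/2},
\]
where we used $\gamma(18s+117)=1$.

The Hardy and diamagnetic inequalities give $\||x-z|^{-1}\eta\psi\|\le2u$ for every $z$. Together with (\ref{grad}) this implies
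\[
\int\frac{|\tilde\jmath(x)-\tilde\jmath(x-z)|}{|x|}\,dx\le C\min\big\{|z|u^2,\;u\|\psi\|\big\}\le C|z|^{1/3}u^{4/3}\|\psi\|^{2/3}.
\]
By Lemma \ref{l6} the third term in (\ref{split}) is at most $CK^{-1/3}\Em=C\kappa^{-\gamma}\Em$. This proves (\ref{hardy}).

For large $\kappa$ it follows that
\[
T-\frac{Z\al}{|x|}\ge\big(1-C\kappa^{-\gamma-1/3}\big)\Sigma-C\kappa^{-\gamma}.
\]
Theorem \ref{t1} with $\varepsilon=\gamma-\nu$ now gives
\[
\Delta E\le C\kappa^{-\gamma}(1+\kappa^{-1/3}\Sigma)\le C\kappa^{-\nu}.
\]
Both infima in the definition of $\Delta E$ are finite concave functions of $\kappa\in(0,\infty)$. Hence $\Delta E$ is continuous in $\kappa$, and the bound extends to all $\kappa\ge1$. Undoing the dilation we obtain (\ref{main}). \qed

\section{MASS RENORMALIZATION}\label{s5}

\subsection{The bare mass}

We return to the original units and prove Corollary \ref{c3}. First we recall why
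\begin{equation}\label{gll}
\Delta E\ge\tfrac12m(Z\al)^2,
\end{equation}
which is the inequality of \cite{GLL}. Let $V=-Z\al/|x|$, and let $\phi$ be the real normalized ground state of $p^2/2m+V$. Denote their translates by $V_z$ and $\phi_z$. For normalized $\Psi$ we have $\int\|\phi_z\Psi\|^2dz=1$ and
\[
\int\big(\phi_z\Psi,(T+V_z)\phi_z\Psi\big)\,dz=(\Psi,T\Psi)-\tfrac12m(Z\al)^2 .
\]
All the operators $T+V_z$ are unitarily equivalent, and (\ref{gll}) follows.

Now fix $\la$. The function $m\mapsto\Delta E(m,\la)$ is continuous. By (\ref{gll}) it is at least $\frac12\mph(Z\al)^2$ at $m=\mph$, and by (\ref{main}) it tends to zero as $m\to0$. So (\ref{ren}) has a solution. For any solution, (\ref{gll}) gives $m\le\mph$. If $\la\ge2\mph$, then (\ref{main}) gives $\mph\le C\la(m/\la)^\nu$, which is the asserted lower bound. \qed

\subsection{Atoms and molecules}

The bound (\ref{main}) extends to the many-electron binding energy of \cite{LL2}. Let $T_n$ be the sum of $H_f$ and the Pauli kinetic energies of $n$ electrons, acting on antisymmetric states. Let $V_c$ be the Coulomb energy of the electrons and of finitely many fixed nuclei with total charge $Z$.

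Placing the electrons far apart gives $\infspec T_n\le n\Sigma$; see \cite[Section 3]{LL1}. We drop the repulsive terms in $V_c$ and apply a translate of (\ref{hardy}) to each pair of an electron and a nucleus. This gives
\[
\al V_c\ge-CnZ\,(m/\la)^\gamma\big[\la+(m/\la)^{1/3}T_n\big].
\]
As before it follows that, for small $m/\la$,
\[
\infspec T_n-\infspec(T_n+\al V_c)\le C\la\,(m/\la)^\nu .
\]
The constant depends on $n$ and $Z$, but not on the positions of the nuclei. There is no restriction on $\al$ or $Z$.

\subsection{A comment on the cut-off}\label{comment}

The lower bound in (\ref{chi}) is essential for our proof. In Lemma \ref{l5} the field has to detect the current at frequencies up to $\la(\la/m)^{3\gamma}$. If $\chi$ has compact support, or decays faster than every power, we cannot exclude that the electron is trapped in a zero mode whose current is almost invisible to the field. For the sharp cut-off, therefore, the solvability of (\ref{ren}) at large $\la$ remains open.

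We also make no claim that the bare mass is unique or that the renormalized Hamiltonians converge as $\la\to\infty$. Nor do we treat the renormalization condition based on the effective mass, which by \cite{F2} behaves quite differently in the spinless model.

\end{document}
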